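# Shear-free hyperboloidal initial data with arbitrary negative mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact 3-manifold with boundary, every conformal class and every negative function are the conformal class and the mean curvature of shear-free hyperboloidal vacuum initial data. More precisely, for a suitable lapse, the conformal constraint equations are solvable for all transverse-traceless tensors and all Maxwell and fluid sources. No smallness or symmetry is assumed. The map from initial data to seed data is proper and surjective, and it extends the constant-mean-curvature parametrization of Allen, Isenberg, Lee and Stavrov Allen. The main tool is a weighted Korn inequality whose constant can be made arbitrarily small.

## 1. Introduction

Hyperboloidal initial data can have a development with a regular conformal boundary only if they are shear-free [4]. Allen, Isenberg, Lee and Stavrov Allen [1, Theorems 8.1, 8.2] constructed and parametrized the shear-free solutions of the Einstein–Maxwell–fluid constraints with constant mean curvature (CMC) $\tau=-3$.

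For prescribed non-constant $\tau$ on asymptotically hyperbolic manifolds, the best results I know of are the following.

* Isenberg and Park [12] solved the constraints for near-CMC data.
* Gicquaud and Sakovich [10], following Dahl, Gicquaud and Humbert [8], treated nowhere-vanishing $\tau$ that tends to a constant at infinity. They proved existence and compactness *provided* a limit equation has no nonzero solution, and verified this under near-CMC bounds on $d\tau$.
* Castillon and Nguyen-The [5] proved existence for arbitrary $\tau$ of one sign, for radial data on hyperbolic space with zero transverse-traceless (TT) tensor.

These theorems do not address the shear-free condition. Non-CMC hyperboloidal asymptotics have also been studied by a parabolic-hyperbolic method [7], which does not prescribe the conformal class or $\tau$. On closed manifolds, the general results for arbitrary $\tau$ need positive Yamabe invariant and a small TT tensor [6, 11, 15], and existence can fail for large data [18].

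Theorem 1 below allows every conformal class, every negative $\tau$ (not necessarily constant even at infinity), and TT tensors and matter fields of any size.

The conformal method involves a gauge choice: a densitized lapse or, equivalently, a representative of the conformal class [17]. Maxwell showed in a model problem that solvability can depend on this choice [16]. Our main observation is that on a conformally compact manifold it can always be chosen so that the coupling between the two constraint equations is weak.

## 2. The main theorem

### Spaces

Let $\bar M$ be a compact connected oriented smooth 3-manifold with nonempty boundary and interior $M$. Fix a smooth defining function $\rho$, a smooth metric $\bar h$ with $|d\rho|_{\bar h}=1$ on $\partial M$, an integer $k\ge2$, and $\alpha\in(0,1)$.

We use the spaces of [1, 2, 14]. Thus $C^{l,\alpha}_\delta=\rho^\delta C^{l,\alpha}$, $L^p$ and $H^{l,p}$ are Hölder, Lebesgue and Sobolev spaces of $\rho^{-2}\bar h$. The inclusion $C^{l,\alpha}_\delta\subset C^{l-1,\alpha}_{\delta'}$ is compact for $\delta'<\delta$.

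A tensor $u$ whose covariant rank minus contravariant rank is $q$ belongs to $\mathscr C^{l,\alpha;m}$ if $\bar\nabla^ju\in C^{l-j,\alpha}_{q+j}$ for $0\le j\le m$. Here $\bar\nabla$ is the connection of $\bar h$. These spaces are closed under products, contain $C^{l,\alpha}_{q+m}$, and lie in $C^{m-1,1}(\bar M)$ when $m\geq1$. Integration from the boundary gives
$$\{u\in\mathscr C^{l,\alpha;1}:u|_{\partial M}=0\}=C^{l,\alpha}_{q+1},\tag{1}$$
with equivalent norms.

### Initial data

Let $\mathscr D$ be the set of triples $(g,K,\Phi)$ with the following properties, where $K=\Sigma+\frac\tau3g$ with $\Sigma$ trace-free, and $\Phi=(E,B,J,\xi)$.

* $\bar g=\rho^2g\in\mathscr C^{k,\alpha;2}$ is a metric on $\bar M$, $\tau\in\mathscr C^{k,\alpha;2}$ is negative on $\bar M$, and $\rho\Sigma\in\mathscr C^{k-1,\alpha;1}$.
* $E,B\in C^{k-2,\alpha}_1$ and $J\in C^{k-2,\alpha}_2$ are vector fields, and $0\le\xi\in C^{k-2,\alpha}_2$.
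* $E$ and $B$ are weakly divergence-free, and
$$R[g]-|K|^2+\tau^2=|E|^2+|B|^2+2\xi,\qquad \operatorname{div}K-d\tau=(E\times B+J)^\flat .$$
* The data are **shear-free**: the restriction of $\rho\Sigma-|d\rho|_{\bar g}^{-1}\operatorname{Hess}_{\bar g}\rho$ to $T\partial M$ is pure trace.

The listed norms define the topology of $\mathscr D$. The last condition is the tangential form of the shear-free condition in [1, §2.2], written with the unit normal. The subset $\{\tau\equiv-3\}$ is the space $\mathscr D^{k,\alpha}$ of [1].

### Seeds

Fix a smooth, nowhere zero, positive semidefinite symmetric tensor $\mathsf m$ on $\bar M$ that equals $d\rho^2$ on a collar of $\partial M$. Each conformal class contains exactly one metric $\bar\lambda$ with $\operatorname{tr}_{\bar\lambda}\mathsf m=1$, namely $(\operatorname{tr}_{\bar g}\mathsf m)\bar g$. It satisfies $|d\rho|_{\bar\lambda}=1$ on the collar. Let $\mathcal C$ be the set of metrics $\lambda=\rho^{-2}\bar\lambda$ with $\bar\lambda\in\mathscr C^{k,\alpha;2}$ normalized in this way.

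From now on, norms, integrals, $R$, $\Delta$ and $\operatorname{div}$ refer to $\lambda$ unless stated otherwise. We write
$$\mathcal DW=\tfrac12\mathcal L_W\lambda-\tfrac13(\operatorname{div}W)\lambda .$$

A **seed** is a tuple $S=(\lambda,\tau,\nu,\Psi)$ in which:

* $\lambda\in\mathcal C$, and $\tau\in\mathscr C^{k,\alpha;2}$ is negative on $\bar M$;
* $\nu\in C^{k-1,\alpha}_2$ is a TT tensor, that is, symmetric, trace-free and divergence-free;
* $\Psi=(\mathcal E,\mathcal B,j,\zeta)$ lies in the same spaces as $\Phi$, with $\zeta\ge0$ and $\mathcal E,\mathcal B$ divergence-free.

Put
$$\psi=(3/|\tau|)^{1/2},\qquad n=\operatorname{grad}_{\bar\lambda}\rho,\qquad \beta=-\tfrac13\psi^6d\tau .$$
Fix a smooth cutoff $\chi$ supported in the collar and equal to 1 near $\partial M$. Define $\sigma_*$ by
$$\rho\sigma_*=\chi\Big[\psi^4\big(\operatorname{Hess}_{\bar\lambda}\rho-\tfrac12(\Delta_{\bar\lambda}\rho)(\bar\lambda-d\rho^2)\big)+\beta\otimes d\rho+d\rho\otimes\beta-\tfrac12\beta(n)(\bar\lambda+d\rho^2)\Big].\tag{2}$$

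A **weight** is a smooth positive function $w$ on $\bar M$ that equals 1 near $\partial M$. Its reciprocal is the densitized lapse. By Lemma 6 below, each element of $\mathscr D$ can be written uniquely as
$$\begin{gathered}g=\phi^4\lambda,\qquad\Sigma=\phi^{-2}\sigma,\qquad\sigma=\sigma_*+\nu+w\mathcal DW,\\ \Phi=(\phi^{-6}\mathcal E,\phi^{-6}\mathcal B,\phi^{-10}j,\phi^{-8}\zeta),\end{gathered}\tag{3}$$
with $S=(\lambda,\tau,\nu,\Psi)$ a seed, $\phi>0$, and $W\in C^{k,\alpha}_2$. We set $P_w(g,K,\Phi)=S$.

Finally, define $\kappa\geq0$ by
$$\kappa(\lambda,\tau,w)^2=\sup_{0\ne W\in H^{1,2}}\frac{\int w\,\tau^{-2}\,d\tau(W)^2}{\int w\,|\mathcal DW|^2}.$$
Let $\mathscr S_w$ be the set of seeds with $\kappa<1$, and let $\mathscr D_w=P_w^{-1}(\mathscr S_w)$. The condition $\kappa<1$ does not involve $\nu$ or $\Psi$, and it holds whenever $\tau$ is constant.

**Theorem 1.**

**(a)** *For every $\lambda\in\mathcal C$ and every $\Lambda<\infty$ there is a weight $w$ such that $\kappa(\lambda,\tau,w)<1$ for all $\tau$ with $|d\tau|_{\bar\lambda}\le\Lambda|\tau|$. In particular, every seed lies in some $\mathscr S_w$, and every element of $\mathscr D$ lies in some $\mathscr D_w$.*

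*Moreover, the following hold for every weight $w$.*

**(b)** *The set $\mathscr S_w$ is open in the space of seeds, and $P_w:\mathscr D_w\to\mathscr S_w$ is continuous, proper and surjective.*

**(c)** *The map $P_w$ is a homeomorphism over an open neighbourhood of the set of CMC seeds.*

**(d)** *Fix $\lambda$ and $\Psi$; the vacuum case $\Psi=0$ is allowed. The corresponding part of $\mathscr D_w$ is a smooth Banach manifold. Over an open dense subset of $\{(\tau,\nu):\kappa<1\}$, the map $P_w$ is a smooth covering whose fibres have finite, odd cardinality.*

**(e)** *If a seed belongs to the above classes for every $k$, so do all data over it. If it is polyhomogeneous, so are all data over it.*

Taking $\nu=0$ and $\Psi=0$ gives a statement that involves no gauge.

**Corollary 2.** *For every metric $\bar g_0\in\mathscr C^{k,\alpha;2}$ on $\bar M$ and every $\tau\in\mathscr C^{k,\alpha;2}$ that is negative on $\bar M$, there are shear-free vacuum data $(g,K)$ with $g$ conformal to $\bar g_0$ and $\operatorname{tr}_gK=\tau$. If $\bar g_0$ and $\tau$ are smooth on $\bar M$, the data can be taken polyhomogeneous.*

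For $\tau\equiv-3$, part (c) is the homeomorphism of [1], with the quotient by conformal rescalings replaced by the normalization of $\lambda$. I do not claim uniqueness far from CMC, nor existence for every weight.

Some hypothesis on the zeros of $\tau$ is necessary. If $\tau=0$ on a domain, then $R[g]\ge0$ there. This is impossible if the conformal Laplacian has a negative Dirichlet eigenvalue on that domain.

### Quoted results

Suppose $\rho^2\lambda\in\mathscr C^{k,\alpha;1}$ is a metric on $\bar M$ in which $|d\rho|=1$ on $\partial M$. We use the following results of [2].

**(W1)** $|\operatorname{Ric}+2\lambda|=O(\rho)$ and $R+6\in C^{k-2,\alpha}_1$ [2, Theorem 1.2].

**(W2)** For $2\le l\le k$ and $-1<\delta<3$, the map $\Delta-3:C^{l,\alpha}_\delta\to C^{l-2,\alpha}_\delta$ is an isomorphism [2, Proposition 6.1]. The operator $\operatorname{div}\mathcal D$ is Fredholm of index zero between the same spaces, and from $H^{2,p}$ to $L^p$ for $1<p<\infty$. Its kernel is the same in all cases [2, Theorem 1.6]. The hypotheses of that theorem are checked in [1, Proposition 6.3 and Remark 6.4].

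**(W3)** There is $\theta>0$ with $\theta-1\in C^{k,\alpha}_1$ and $-8\Delta\theta+R\theta=-6\theta^5$ [2, Theorem 1.7].

## 3. A weighted Korn inequality

Fix $\lambda\in\mathcal C$, and let $\mathsf d$ be the $\bar\lambda$-distance to $\partial M$. It is comparable to $\rho$.

**Proposition 3.** *There are $C$ and $s_0$ such that, for all $s\ge s_0$ and all $W\in C_c^\infty(M;TM)$,*
$$\int e^{-s\mathsf d}\,|W|_{\bar\lambda}^2\,dV_\lambda\le\frac C{s^2}\int e^{-s\mathsf d}\,|\mathcal DW|^2\,dV_\lambda .\tag{4}$$

The proof uses chains of balls, a standard device for Poincaré inequalities. The exponential weight lets us absorb the error made at each step toward the boundary.

Note that $|\mathcal DW|_\lambda=|\mathcal D_{\bar\lambda}W|_{\bar\lambda}$, and that $dV_\lambda=\rho^{-3}d\mu$ with $d\mu=dV_{\bar\lambda}$. Extend $\bar\lambda$ to a $C^1$ metric on a closed 3-manifold containing $\bar M$, and denote its metric balls by $B_r(x)$.

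At each point $x$ choose a chart centred at $x$ with $\bar\lambda_{ij}(x)=\delta_{ij}$. We obtain these charts from a finite atlas by affine maps, so the first derivatives of $\bar\lambda_{ij}$ are uniformly bounded. Let $Q$ be the coordinate ball of radius $8r$. For small $r$ we have $B_{7r}(x)\subset Q\subset B_{9r}(x)$.

**Lemma 4.** *There are $C,r_0>0$ such that, if $r\le r_0$, $\operatorname{dist}(x,y)\le6r$ and $W\in H^1(Q)$, then*
$$\|W\|_{L^2(Q)}+r\|\partial W\|_{L^2(Q)}\le C\big(r\|\mathcal D_{\bar\lambda}W\|_{L^2(Q)}+\|W\|_{L^2(B_r(y))}\big).$$
*Here the norms are those of $\bar\lambda$.*

*Proof.* First take the Euclidean metric and $r=1$, and replace $B_r(y)$ by any ball of radius $1/2$ in $Q$. The trace-free Korn inequality [9, Theorem 1.1] states that
$$\|W\|_{H^1(Q)}\le C\big(\|\mathcal D_0W\|_{L^2(Q)}+\|W\|_{L^2(Q)}\big),$$
where $\mathcal D_0$ is the Euclidean operator.

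If the claim failed, there would be fields $W_i$ of unit $H^1$ norm with $\mathcal D_0W_i\to0$ in $L^2$, whose $L^2$ norms on some balls of radius $1/2$ tend to zero. By Rellich's theorem and the Korn inequality, a subsequence converges in $H^1$. The limit is a nonzero conformal Killing field that vanishes on a ball. This is impossible, since such fields are polynomial in dimension three.

Now rescale. For small $r$, the ball $B_r(y)$ contains a coordinate ball of radius $r/2$. On $Q$ we have $|\mathcal D_{\bar\lambda}W-\mathcal D_0W|\le C(r|\partial W|+|W|)$. The resulting error is at most $Cr$ times the left side, and is absorbed. ∎

*Proof of Proposition 3.* Extend $W$ by zero. In this proof $|W|$ means $|W|_{\bar\lambda}$. Let $r=\ell/s$, with $\ell\geq1$ to be chosen, and put
$$\omega=(\mathsf d+r)^{-3}e^{-s\mathsf d}\quad\text{on }M .$$

*Step 1: the inequality with weight $\omega$.* Take a maximal $r$-separated set $\{x_i\}\subset\bar M$. The balls $B_r(x_i)$ cover $\bar M$. For small $r$, the overlap of the balls $B_{9r}(x_i)$ is bounded independently of $r$.

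Choose points $y_i$ with $\operatorname{dist}(x_i,y_i)\le6r$ as follows.

* If $\mathsf d(x_i)\ge3r$, move a distance $3r$ along a shortest path to $\partial M$. Then $\mathsf d(y_i)=\mathsf d(x_i)-3r$.
* Otherwise, move to a nearest boundary point, and then $2r$ along the outward normal in the chart at that point. For small $r$, the ball $B_r(y_i)$ is disjoint from $M$.

Let $\omega_i$ be the supremum of $\omega$ on $B_r(x_i)\cap M$. Since $\mathsf d$ is 1-Lipschitz,
$$\omega_i\le11^3e^{10\ell}\omega\ \text{ on }B_{9r}(x_i)\cap M,\qquad\omega_i\le e^{-\ell}\omega\ \text{ on }B_r(y_i)\cap M .$$
Square the inequality of Lemma 4, multiply by $\omega_i$, and sum over $i$:
$$\int\omega|W|^2d\mu\le C_0e^{10\ell}r^2\int\omega|\mathcal DW|^2d\mu+C_0e^{-\ell}\int\omega|W|^2d\mu .$$
Here $C_0$ is independent of $\ell$ and $r$. Fix $\ell$ with $C_0e^{-\ell}\le\frac12$. Then for all large $s$,
$$\int\omega|W|^2d\mu\le Cr^2\int\omega|\mathcal DW|^2d\mu .\tag{5}$$

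*Step 2: the boundary layer.* For compactly supported $V$, integration by parts gives
$$2\int|\mathcal DV|^2dV_\lambda=\int\Big(|\nabla V|_\lambda^2+\tfrac13(\operatorname{div}V)^2-\operatorname{Ric}(V,V)\Big)dV_\lambda .\tag{6}$$
By (W1), $\operatorname{Ric}\le-\lambda$ near $\partial M$. For $V$ supported there, it follows that
$$\int\rho^{-5}|V|_{\bar\lambda}^2\,d\mu\le2\int\rho^{-3}|\mathcal DV|^2d\mu .$$
Apply this to $V=\chi_rW$, where $\chi_r=1$ for $\rho\le r$, $\chi_r=0$ for $\rho\ge2r$, and $|d\chi_r|_{\bar\lambda}\le C/r$. We obtain
$$\int_{\rho\le r}\rho^{-3}|W|^2d\mu\le Cr^2\int_{\rho\le2r}\rho^{-3}|\mathcal DW|^2d\mu+C\int_{r\le\rho\le2r}\rho^{-3}|W|^2d\mu .\tag{7}$$

The following comparisons hold with constants independent of $s$. We have $\omega\le C\rho^{-3}e^{-s\mathsf d}$ everywhere, and the two sides are comparable on $\{\rho\ge r\}$. On $\{\rho\le2r\}$, the function $e^{-s\mathsf d}$ is comparable to 1. Hence (5) and (7) give (4). ∎

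**Proof of Theorem 1(a).** Choose a smooth $\tilde{\mathsf d}$ that vanishes near $\partial M$ and satisfies $|\tilde{\mathsf d}-\mathsf d|\le1/s$. Put $w=e^{-s\tilde{\mathsf d}}$, so that $e^{-1}\le we^{s\mathsf d}\le e$. By (4) and the density of $C_c^\infty$ in $H^{1,2}$,
$$\kappa^2\le Ce^2\Lambda^2/s^2 .$$
This is less than 1 for large $s$. ∎

Write $L_wW=\operatorname{div}(w\mathcal DW)$.

**Lemma 5.** *For any weight $w$, the operator $L_w$ is an isomorphism between all the pairs of spaces in (W2). Its inverse depends continuously on $\lambda$, and $\kappa$ depends continuously on $(\lambda,\tau)$.*

*Proof.* By (6) and (W1), there is a compact set $M_0\subset M$ such that
$$\|W\|_{H^{1,2}}\le C\big(\|\mathcal DW\|_{L^2}+\|W\|_{L^2(M_0)}\big).$$
Estimating the last term by (4) with $s=s_0$ gives
$$\|W\|_{H^{1,2}}\le C\|\mathcal DW\|_{L^2}.\tag{8}$$

For $\tilde\lambda=w^{2/3}\lambda$ we have $L_w=w\operatorname{div}_{\tilde\lambda}\mathcal D_{\tilde\lambda}$, so (W2) applies to $L_w$. An element of the kernel lies in $H^{2,2}$ and satisfies $\int w|\mathcal DW|^2=0$. It therefore vanishes by (8). The operator is norm-continuous in $\lambda$, hence so is its inverse.

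The two quadratic forms defining $\kappa$ are norm-continuous in $(\lambda,\tau)$ as forms on $H^{1,2}$. The denominator is coercive by (8), so $\kappa$ is continuous. ∎

In particular, every trace-free symmetric tensor in $C^{k-1,\alpha}_2$ splits uniquely and continuously as $\nu+w\mathcal DW$, with $\nu$ a TT tensor and $W\in C^{k,\alpha}_2$. This includes $k=2$, whereas the construction in [1] requires $k\ge3$.

## 4. The conformal equations

Put $b=|\mathcal E|^2+|\mathcal B|^2+2\zeta$ and $\mathcal J=(\mathcal E\times\mathcal B+j)^\flat$. Both lie in $C^{k-2,\alpha}_2$. Under the rescalings in (3), the Maxwell constraints are preserved, and the other constraints become
$$\mathcal Y(\phi):=-8\Delta\phi+R\phi+\tfrac23\tau^2\phi^5=|\sigma|^2\phi^{-7}+b\phi^{-3},\tag{9}$$
$$\operatorname{div}\sigma=\tfrac23\phi^6d\tau+\mathcal J.\tag{10}$$
Note that $\frac23\tau^2=6\psi^{-4}$. We will use the following identities, in which $\bar\sigma$ is symmetric and trace-free:
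$$\begin{gathered}\Delta\phi=\rho^2\Delta_{\bar\lambda}\phi-\rho\,n(\phi),\qquad R=-6|d\rho|^2_{\bar\lambda}+4\rho\Delta_{\bar\lambda}\rho+\rho^2R[\bar\lambda],\\ \operatorname{div}(\rho^{-1}\bar\sigma)=\rho\operatorname{div}_{\bar\lambda}\bar\sigma-2\bar\sigma(n,\cdot).\end{gathered}\tag{11}$$

On the collar, $\operatorname{Hess}_{\bar\lambda}\rho\,(n,\cdot)=0$. Hence $\rho\sigma_*\in\mathscr C^{k-1,\alpha;1}$ is trace-free and satisfies $\rho\sigma_*(n,\cdot)=\chi\beta$. It follows that
$$\sigma_*\in C^{k-1,\alpha}_1,\qquad\operatorname{div}\sigma_*-\tfrac23\psi^6d\tau\in C^{k-2,\alpha}_2,\tag{12}$$
with continuous dependence on $(\lambda,\tau)$.

**Lemma 6.** *Suppose $(g,K,\Phi)$ satisfies the conditions defining $\mathscr D$, except possibly the last. Write $g=\phi^4\lambda$ with $\lambda\in\mathcal C$, and put $\sigma=\phi^2\Sigma$. Then $\phi=\psi$ on $\partial M$, and the data are shear-free if and only if $\sigma-\sigma_*\in C^{k-1,\alpha}_2$. Consequently $P_w$ is well defined and continuous on $\mathscr D$.*

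*Proof.* We have $\phi=(\operatorname{tr}_{\bar g}\mathsf m)^{-1/4}\in\mathscr C^{k,\alpha;2}$. Let $\rho\to0$ in (9) and (10), using (11). This gives $\phi=\psi$ and $\rho\sigma(n,\cdot)=\beta$ on $\partial M$. Thus $\rho(\sigma-\sigma_*)|_{\partial M}$ is tangential and trace-free.

The trace-free tangential part of $|d\rho|_{\bar g}^{-1}\operatorname{Hess}_{\bar g}\rho$ is $\phi^2$ times that of $\operatorname{Hess}_{\bar\lambda}\rho$. So the data are shear-free exactly when $\rho\sigma$ and $\psi^4\operatorname{Hess}_{\bar\lambda}\rho$ have the same trace-free tangential part on $\partial M$. By (2), this means $\rho(\sigma-\sigma_*)|_{\partial M}=0$. Now apply (1) and the splitting that follows Lemma 5. ∎

## 5. The Lichnerowicz equation

We first construct an approximate solution, adapting the scalar curvature normalization of [2] to variable $\tau$. Let
$$a=-\tfrac14n(\psi)-\tfrac18\psi\Delta_{\bar\lambda}\rho\in\mathscr C^{k-1,\alpha;1}.$$
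Extend the Lipschitz function $a|_{\partial M}$ to a function $\tilde a$ on $\bar M$ by mollifying at scale $\rho$ in boundary charts, using a fixed partition of unity. This operation is linear, and $|\partial^j\tilde a|\le C_j\rho^{1-j}\|a\|_{C^{0,1}}$ for $j\ge1$. Hence
$$\phi_*:=\psi+\rho\tilde a\in\mathscr C^{k,\alpha;2},$$
and $\tilde a-a\in C^{k-1,\alpha}_1$ by (1). Expanding with (11) gives, modulo $C^{k-2,\alpha}_2$,
$$\mathcal Y(\phi_*)\equiv\rho\big(8n(\psi)+4\psi\Delta_{\bar\lambda}\rho+32\tilde a\big)=32\rho(\tilde a-a).$$
So $\mathcal Y(\phi_*)\in C^{k-2,\alpha}_2$. The expansion shows that this element depends continuously on $(\lambda,\tau)$, and smoothly on $\tau$.

**Lemma 7.** *Let $2\le l\le k$ and $0\le A,b\in C^{l-2,\alpha}_2$. The equation*
$$\mathcal Y(\phi)=A\phi^{-7}+b\phi^{-3}$$
*has exactly one positive solution $\phi\in C^2(M)\cap C^0(\bar M)$ with $\phi=\psi$ on $\partial M$. Moreover:*

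1. *The function $u=\phi-\phi_*$ lies in $C^{l,\alpha}_2$. It is continuous in $(\lambda,\tau,A,b)$ and smooth in $A$, with a local Lipschitz constant in $A$ that is locally uniform in the other variables.*
2. *If $(\lambda,\tau)$ ranges over a compact set, then $\phi\ge c>0$ uniformly. If in addition $A,b$ are bounded in $C^{l-2,\alpha}_2$, then $u$ is bounded in $C^{l,\alpha}_2$.*

*Proof. Existence.* Take $\theta$ from (W3). The inequality $-8\Delta\theta+R\theta\le-5\theta^5$ persists for nearby metrics. So a small multiple of $\theta$ is a subsolution, locally uniformly in $(\lambda,\tau)$ and for all $A,b\ge0$. A large constant is a supersolution. The method of sub- and supersolutions on an exhaustion of $M$ gives a solution with $c\le\phi\le C$. Interior estimates bound it in $C^{l,\alpha}_0$.

*Decay.* The function $v=\phi-\psi$ satisfies
$$(-8\Delta+V)v=8\Delta\psi-(R+6)\phi+A\phi^{-7}+b\phi^{-3}\in C^{l-2,\alpha}_1,$$
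where $V=6\psi^{-4}\phi(\phi+\psi)(\phi^2+\psi^2)\ge c'>0$. On the collar,
$$\Delta\rho^t=\big(t(t-2)+t\rho\Delta_{\bar\lambda}\rho\big)\rho^t .$$
So on a smaller collar, $(-8\Delta+V)\rho\ge4\rho$, and $(-8\Delta+V)\rho^{-\gamma}\ge0$ for small $\gamma>0$. The maximum principle gives $|v|\le C\rho+\varepsilon\rho^{-\gamma}$ for every $\varepsilon>0$. Hence $|v|\le C\rho$, and Schauder estimates bound $v$ and $u$ in $C^{l,\alpha}_1$.

Next write the equation as
$$(-8\Delta+24)u+Zu+\mathcal Y(\phi_*)-A\phi^{-7}-b\phi^{-3}=0,\tag{13}$$
where
$$Z=R+6+6\Big(\psi^{-4}\sum_{i=0}^4\phi^i\phi_*^{4-i}-5\Big)\in C^{l-2,\alpha}_1 .$$
Thus $(\Delta-3)u$ is bounded in $C^{l-2,\alpha}_2$. By (W2) with $\delta=1$ and $\delta=2$, the function $u$ is bounded in $C^{l,\alpha}_2$. All these bounds are uniform as stated in item 2.

*Uniqueness.* If $\phi z$ is another solution, then $z=1$ on $\partial M$ and
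$$-8\phi^{-1}\operatorname{div}(\phi^2\nabla z)+6\psi^{-4}\phi^5(z^5-z)+A\phi^{-7}(z-z^{-7})+b\phi^{-3}(z-z^{-3})=0 .$$
The maximum principle gives $z=1$.

*Dependence on the data.* Linearize the last identity at $z=1$. The maximum principle then shows that the $u$-derivative of (13) is injective on $C^{l,\alpha}_2$. This derivative differs from $-8\Delta+24$ by a potential in $C^{l-2,\alpha}_1$, which is a compact perturbation. It is therefore an isomorphism onto $C^{l-2,\alpha}_2$. The implicit function theorem and uniqueness give item 1. ∎

### The fixed point problem

Fix a seed $S$. For $W\in C^{l-1,\alpha}_1$, put $\sigma=\sigma_*+\nu+w\mathcal DW$, so that $|\sigma|^2\in C^{l-2,\alpha}_2$. Let $\phi$ be the solution of (9) given by Lemma 7, and define
$$\mathcal T_S(W)=L_w^{-1}\big(\tfrac23\phi^6d\tau+\mathcal J-\operatorname{div}\sigma_*\big).$$
The argument of $L_w^{-1}$ lies in $C^{l-2,\alpha}_2$, by (12) and because $\phi-\psi\in C^{l,\alpha}_1$. Hence
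$$\mathcal T_S:C^{l-1,\alpha}_1\to C^{l,\alpha}_2\qquad(2\le l\le k).\tag{14}$$
This map is jointly continuous in $(S,W)$. It is bounded on bounded sets, uniformly for $S$ in a compact set. In particular, $\mathcal T_S$ is a compact self-map of $\mathcal W:=C^{k-1,\alpha}_1$.

By Lemmas 6 and 7, formula (3) identifies $\mathscr D$ homeomorphically with
$$\{(S,W):W\in\mathcal W,\ W=\mathcal T_S(W)\}.$$
Under this identification, $P_w$ is the projection to $S$.

## 6. The a priori estimate

As in [8, 10], we test the Lichnerowicz equation against powers of $\phi$. We truncate these powers because $\sigma$ need not be square integrable.

**Proposition 8.** *Let $S$ range over a compact subset of $\mathscr S_w$, and let $t$ range over $[0,1]$. Then the solutions of $W=t\,\mathcal T_S(W)$ are uniformly bounded in $\mathcal W$.*

*Proof.* All constants below are uniform in $S$, $t$ and $W$; they may depend on $w$. By Lemma 5, $\kappa\le\kappa_0<1$. Let $N=1/w$. Choose a constant $T>\max(1,\sup\psi)$ so large that
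$$\Big(\sup|R|+8\sup\frac{|\Delta N|}N\Big)z+(\sup b)\,z^{-3}\le\tfrac29(\inf\tau^2)\,z^5\qquad\text{for }z\ge T.\tag{15}$$

*Step 1: an integral inequality.* For $p\ge1$, the function $\eta_p=(\phi^p-T^p)_+$ is Lipschitz with compact support in $M$. Let $G(z)=\int_0^z(y^p-T^p)_+\,dy$, so that $0\le G(\phi)\le\phi\eta_p$. Then
$$-\int N\eta_p\Delta\phi\ \ge\ \int\langle\nabla N,\nabla G(\phi)\rangle=-\int G(\phi)\Delta N .$$
Multiplying (9) by $N\eta_p$, integrating, and using (15), we get
$$\tfrac49\int N\tau^2\phi^5\eta_p\le\int N|\sigma|^2\phi^{-7}\eta_p .\tag{16}$$

*Step 2: splitting $W$.* Set
$$f=(\phi^6-T^6)_+,\qquad W_2=\tfrac23t\,L_w^{-1}(f\,d\tau),\qquad W_1=W-W_2 .$$
Both vector fields lie in $C^{2,\alpha}_2\subset H^{2,2}\cap H^{2,6}$. We have
$$L_wW_1=t\big(\tfrac23\min(\phi,T)^6d\tau+\mathcal J-\operatorname{div}\sigma_*\big).$$
The right side is bounded pointwise by $C\rho$, and $\rho\in L^6$. So $W_1$ is bounded in $H^{2,6}$, and $\sigma_1:=\sigma_*+\nu+w\mathcal DW_1$ is bounded in $L^6$.

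*Step 3: an $L^2$ bound for $f$.* Let $I=\int N\tau^2\phi^5\eta_7$. Where $\phi>T$,
$$f^2\le\phi^{12}-T^6\phi^6\le\phi^5\eta_7 .$$
Test the equation for $W_2$ against $W_2$. The Cauchy–Schwarz inequality and the definition of $\kappa$ give
$$\int w|\mathcal DW_2|^2=-\tfrac23t\int f\,d\tau(W_2)\le\tfrac23I^{1/2}\kappa_0\Big(\int w|\mathcal DW_2|^2\Big)^{1/2}.\tag{17}$$

The function $\vartheta=\phi^{-7}\eta_7$ takes values in $[0,1]$, and $\int\vartheta^{3/2}\le\int\vartheta\le CI$. By Hölder's inequality, $\int N|\sigma_1|^2\vartheta\le CI^{2/3}$.

Now insert $\sigma=\sigma_1+w\mathcal DW_2$ in (16) with $p=7$. The triangle inequality and (17) give
$$\tfrac23I^{1/2}\le\Big(\int N|\sigma_1|^2\vartheta\Big)^{1/2}+\Big(\int w|\mathcal DW_2|^2\Big)^{1/2}\le CI^{1/3}+\tfrac23\kappa_0I^{1/2}.$$
Since $\kappa_0<1$, this bounds $I$. Thus $f$ is bounded in $L^2$, and $W_2$ is bounded in $H^{2,2}$. The embedding $H^{1,2}\subset L^6$ then bounds $\sigma$ in $L^6$.

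*Step 4: an $L^6$ bound for $f$.* Let $I'=\int\phi^5\eta_{31}$. Since $\eta_{31}\le\phi^{31}$, we have $(\phi^{-7}\eta_{31})^{3/2}\le\phi^5\eta_{31}$. So (16) with $p=31$ and Hölder's inequality give
$$I'\le C\|\sigma\|_{L^6}^2\,(I')^{2/3}.$$
Hence $I'$ is bounded. Where $\phi>T$ we have $f^6\le\phi^{36}-T^6\phi^{30}\le\phi^5\eta_{31}$, so $f$ is bounded in $L^6$. Therefore $W$ is bounded in $H^{2,6}$, and $\sigma$ is bounded in $L^\infty$.

*Step 5: Hölder bounds.* If $\max\phi>T$, the maximum is attained in $M$. At that point (9) and (15) give $\frac49\tau^2\phi^{12}\le|\sigma|^2$. Together with Lemma 7, this shows $c\le\phi\le C$.

By (9), $\Delta\phi$ is bounded, so interior estimates bound $\phi$ in $C^{1,\alpha}_0$. Then $L_wW$ is bounded in $C^{0,\alpha}_1$, and $W$ is bounded in $C^{2,\alpha}_1$. Repeated use of (14) finishes the proof. ∎

**Proof of Theorem 1(b).** Openness follows from Lemma 5, and continuity from Lemma 6. For $S\in\mathscr S_w$, Proposition 8 and the homotopy invariance of the Leray–Schauder degree give
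$$\deg(\mathrm{Id}-\mathcal T_S,\Omega,0)=1\tag{18}$$
for every large ball $\Omega\subset\mathcal W$ centred at 0. So $\mathcal T_S$ has a fixed point, and $P_w$ is surjective.

Suppose $S_i\to S$ in $\mathscr S_w$ and $W_i=\mathcal T_{S_i}(W_i)$. By Proposition 8 and (14), the $W_i$ are bounded in $C^{k,\alpha}_2$. A subsequence converges in $\mathcal W$, and its limit is a fixed point of $\mathcal T_S$. So $P_w$ is proper. ∎

**Proof of Theorem 1(c).** If $S_0$ is a CMC seed, then $\mathcal T_{S_0}$ is constant and has exactly one fixed point $W_0$. Suppose $S_i\to S_0$ and each $\mathcal T_{S_i}$ has distinct fixed points $W_i,W_i'$. By properness, both sequences converge to $W_0$. Lemmas 5 and 7 then give
$$\|W_i-W_i'\|_{\mathcal W}\le C\|d\tau_i\|_{C^{k-2,\alpha}_1}\|W_i-W_i'\|_{\mathcal W}.$$
This is impossible for large $i$, since $d\tau_i\to0$. So $P_w$ is bijective over an open set containing all CMC seeds. A proper continuous bijection between metric spaces is a homeomorphism. ∎

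## 7. Generic fibres: proof of Theorem 1(d)

The use of Smale's theory for the conformal method follows Anderson [3]. Here we must prove transversality with $\lambda$ and $\Psi$ held fixed.

Write $\phi=\phi_*+u$ and $\sigma=\sigma_*+\nu+w\mathcal DW$, with $u,W\in C^{k,\alpha}_2$ and $\phi>0$. Let $\mathcal F(\tau,\nu,u,W)$ be the pair of differences between the left and right sides of (9) and (10). By (12) and (13), $\mathcal F$ is a smooth map into $C^{k-2,\alpha}_2\times C^{k-2,\alpha}_2$. We claim that $D\mathcal F$ is onto at each zero.

The derivative in $(u,W)$ and its formal adjoint are
$$\begin{aligned}\mathcal G(v,X)&=\big((-8\Delta+U)v-2w\phi^{-7}\langle\sigma,\mathcal DX\rangle,\ \ L_wX-4\phi^5v\,d\tau\big),\\ \mathcal G^*(v,X)&=\big((-8\Delta+U)v-4\phi^5d\tau(X),\ \ L_wX+2\operatorname{div}(w\phi^{-7}v\sigma)\big),\end{aligned}$$
where
$$U=R+30\psi^{-4}\phi^4+7|\sigma|^2\phi^{-8}+3b\phi^{-4}\in24+C^{k-2,\alpha}_1 .$$
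Both operators are compact perturbations of the isomorphism $\mathcal G_0=\operatorname{diag}(-8\Delta+24,\,L_w)$, so both have index zero.

Since $C^{k,\alpha}_2\subset H^{2,2}$, the range of each is $L^2$-orthogonal to the kernel of the other. Hence $\dim\ker\mathcal G\ge\dim\ker\mathcal G^*$, and conversely. It follows that the range of $\mathcal G$ is exactly the annihilator of $\ker\mathcal G^*$.

If $D\mathcal F$ is not onto, some nonzero $(v,X)\in\ker\mathcal G^*$ is therefore orthogonal to its range. By the splitting after Lemma 5, we can vary $\tau$ and the trace-free tensor $\sigma$ arbitrarily on compact sets while keeping $\phi$ fixed. Orthogonality to these variations gives
$$\mathcal DX=-2\phi^{-7}v\sigma,\qquad\operatorname{div}(\phi^6X)=-2\tau\phi^5v.\tag{19}$$

Eliminate $v$ and use $|\sigma|\le C\rho$. In coordinates on $\bar M$, we find
$$|\mathcal DX|\le C\big(\rho|\partial X|+|X|_{\bar\lambda}\big).$$
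The extension of $X\in C^{2,\alpha}_2$ by zero is $C^1$. Apply Lemma 4 with $x\in\partial M$ and $B_r(y)$ outside $M$:
$$\|X\|_{L^2(Q)}+r\|\partial X\|_{L^2(Q)}\le Cr\big(\|X\|_{L^2(Q)}+r\|\partial X\|_{L^2(Q)}\big).$$
Taking $r$ small shows that $X$, and hence $v$, vanishes near $\partial M$.

By (19), $\mathcal L_X\lambda$ is a pointwise linear expression in $(v,X)$ with $C^1$ coefficients. We also have the identity
$$\Delta X^\flat=\operatorname{div}(\mathcal L_X\lambda)-d\operatorname{div}X-\operatorname{Ric}(X,\cdot).$$
Together with the first component of $\mathcal G^*(v,X)=0$, this shows that the components of $z=(v,X)$ locally satisfy $|\Delta z^a|\le C(|z|+|\partial z|)$. For a Lipschitz metric, a solution of such inequalities on a connected manifold that vanishes on an open set vanishes identically [13]. So $(v,X)=0$, a contradiction. This proves the claim.

Thus $\mathcal F^{-1}(0)$ is a smooth Banach manifold, and its projection to $(\tau,\nu)$ is Fredholm of index zero. Over $\{\kappa<1\}$ the projection is proper, by (b). The regular values of a smooth proper Fredholm map are open and dense; this form of the Sard–Smale theorem needs no separability [19]. Over the regular values, the projection is a proper local diffeomorphism, hence a finite covering.

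At each point over a regular value, $\mathcal G$ is invertible. An element of $\ker(\mathrm{Id}-D\mathcal T_S)$, paired with the induced variation of $u$, lies in $\ker\mathcal G$. So each fixed point is nondegenerate and has index $\pm1$. By (18), the number of fixed points is odd. ∎

## 8. Regularity: proof of Theorem 1(e)

The first assertion follows by iterating (14).

Recall that a field is polyhomogeneous if it is smooth on $M$ and its components in boundary coordinates $(y,\rho)$ have asymptotic expansions
$$\sum_i\sum_{p\le p_i}a_{ip}(y)\,\rho^{s_i}(\log\rho)^p .$$
Here the $a_{ip}$ are smooth, $\operatorname{Re}s_i\to\infty$, and the expansions may be differentiated termwise.

We follow the usual argument for linear equations (see the appendix of [2]). Let $C^\infty_\delta=\bigcap_lC^{l,\alpha}_\delta$. Let $\mathcal A^\delta$ consist of the fields that remain in $C^\infty_\delta$ under repeated Lie differentiation along smooth vector fields tangent to $\partial M$.

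A polyhomogeneous seed belongs to our classes for all $k$, so $z=(\phi-\psi,W)\in C^\infty_1$. Equations (9) and (10) read $\mathcal G_0z=F(z)$, where
$$\begin{aligned}F_1&=8\Delta\psi-(R+6)\phi-\big[6\psi^{-4}\phi^5-6\phi-24(\phi-\psi)\big]+|\sigma|^2\phi^{-7}+b\phi^{-3},\\F_2&=\tfrac23\phi^6d\tau+\mathcal J-\operatorname{div}\sigma_* .\end{aligned}$$
The bracket vanishes to second order at $\phi=\psi$. So every term of $F$ contains either a coefficient in $\mathcal A^1$ or two factors from $(z,\nabla z)$.

*Tangential regularity.* Suppose all tangential derivatives of $z$ of order less than $m$ lie in $C^\infty_1$. A tangential derivative $z_m$ of order $m$ then lies in $C^\infty_0$. Differentiate the equation $m$ times. Iterated commutators of $\mathcal G_0$ with tangential Lie derivatives preserve $C^\infty_1$. On the right, the terms with $m$ derivatives on a single factor $z$ or $\nabla z$ carry another factor in $C^\infty_1$. Hence $\mathcal G_0z_m\in C^\infty_1$.

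Since $\mathcal G_0$ is an isomorphism for both $\delta=0$ and $\delta=1$, we get $z_m\in C^\infty_1$. By induction, $z\in\mathcal A^1$.

*Expansion.* Freeze $\bar\lambda$ at a boundary point. For a constant coordinate vector $Y$, (11) gives
$$\operatorname{div}\mathcal D(\rho^{s+1}Y)=(s+1)(s-3)\rho^{s-1}\big(\tfrac12\bar\lambda(Y,\cdot)+\tfrac16d\rho(Y)\,d\rho\big),$$
and also $(\Delta-3)\rho^s=(s+1)(s-3)\rho^s$. So, in the frame $\rho\partial_i$ and its dual,
$$\mathcal G_0=\Gamma(y)(\rho\partial_\rho+1)(\rho\partial_\rho-3)+\mathcal R .$$
Here $\Gamma$ is a smooth invertible matrix. Each term of $\mathcal R$ contains $\rho\partial_y$ or a coefficient in $\mathcal A^1$. Thus $\mathcal R$ maps $\mathcal A^\delta$ to $\mathcal A^{\delta+1}$, and it preserves polyhomogeneity.

Suppose $z-z'\in\mathcal A^\delta$ with $z'$ polyhomogeneous and $\delta\ge1$. This holds initially with $z'=0$ and $\delta=1$. Near $\partial M$, the field $F(z')$ is polyhomogeneous and $F(z)-F(z')\in\mathcal A^{\delta+1}$. So $(\rho\partial_\rho+1)(\rho\partial_\rho-3)z$ is polyhomogeneous modulo $\mathcal A^{\delta+1}$.

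Integrating this Euler equation in $\rho$ shows that $z$ is polyhomogeneous modulo $\mathcal A^{\delta+1/2}$. By induction, $z$ is polyhomogeneous, and so are the data (3). ∎
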